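\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{float}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\indeg}{\operatorname{in}}
\newcommand{\ID}{\operatorname{ID}}

\begin{document}

\title{Near-linear time recognition of quasi-triangulated graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A graph is quasi-triangulated if each of its non-empty induced subgraphs has a vertex whose neighbors form a clique or whose non-neighbors form a stable set. This is a common generalization of chordal graphs and their complements. Chordal graphs can be recognized in linear time, but the best bounds for quasi-triangulated graphs have been $O(nm)$ and $O(n^{2.5275})$. Nogler, Totschnig \& Vassilevska Williams (2026) left the complexity of the problem open, and suggested that it may exceed that of matrix multiplication.

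We settle this question up to logarithmic factors: there is a deterministic combinatorial recognition algorithm with runtime $O(n + m \log^2 n)$. We also consider the subroutine behind the earlier algorithms, which maintains the simplicial vertices of an arbitrary graph under vertex deletions. We reduce its total runtime from $O(n^{2.5275})$ to $\tilde O(n^{2.407})$ in expectation.
\end{abstract}

\section{Introduction}
Many classes of graphs are defined by the possibility of taking a graph $G = (V,E)$ apart one vertex at a time. The best-known example uses \emph{simplicial} vertices, whose neighbors form a clique. A graph can be reduced to nothing by deleting simplicial vertices if and only if it is chordal, or \emph{triangulated} \cite{fulkerson}. Rose, Tarjan \& Lueker \cite{rtl} showed how to test this in linear time.

A vertex is \emph{cosimplicial} if it is simplicial in the complement, that is, if its non-neighbors form a stable set. A graph is \emph{quasi-triangulated} if every non-empty induced subgraph has a simplicial or a cosimplicial vertex; see Gorgos, Ho\`ang \& Voloshin \cite{gorgos} for the history and structure of this class. It contains the chordal graphs and their complements. It also contains graphs of neither kind, such as the disjoint union of a $4$-cycle and an edge.

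The obvious way to recognize these graphs is to delete simplicial and cosimplicial vertices for as long as possible. This leads to the problem of \emph{Decremental Simplicial Vertex}: the vertices of a graph are deleted online, and after each deletion we must report a simplicial vertex if there is one. Spinrad \cite{spinrad} used this approach with fast matrix multiplication to recognize quasi-triangulated graphs in $O(n^{2.77})$ time. An $O(nm)$-time algorithm appears in \cite{gorgos}.

Recently, Nogler, Totschnig \& Vassilevska Williams \cite{ntv} showed that a number of problems in structural graph theory with similar runtimes can be solved in $\tilde O(n^{\omega})$ time, where $\omega$ is the exponent of matrix multiplication. Quasi-triangulated recognition was an exception. For it, and for Decremental Simplicial Vertex, they obtained the runtime
\begin{equation}
\label{eq:ntv}
O \Bigl( \min_{1 \leq \Delta \leq n} \bigl\{ (n/\Delta) \, \mathsf{MM}(n, \Delta, n) + m \Delta \bigr\} \Bigr) \leq O(n^{2.5275}),
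\end{equation}
where $\mathsf{MM}(n, \Delta, n)$ is the cost of an $n \times \Delta$ by $\Delta \times n$ matrix product. On dense graphs this expression is $\Omega(n^{2.5})$, however fast matrices can be multiplied. They suspected that the true complexity may be strictly greater than $n^{\omega}$, and posed it as an open problem.

\subsection{Our contributions and overview}
Our main result is that recognition needs no matrix multiplication, and takes little more time than reading the input.

\begin{theorem}
\label{thm:main}
There is a deterministic algorithm to decide whether $G$ is quasi-triangulated in $O(\min\{ n + m \log^2 n, \ n^2 \log n \})$ time. It returns either a complete elimination order, or a non-empty induced subgraph with no simplicial vertex and no cosimplicial vertex.
\end{theorem}

The proof has two parts. First, suppose that we already know an elimination order for some induced subgraph $H$. Sections~\ref{sec:schemes} and \ref{sec:monitors} turn this order into a data structure. While vertices are deleted in an \emph{arbitrary} order, it detects the moment at which a given set becomes a clique of $H$, or a vertex cover of $H$. The total cost for each set is nearly linear in its size.

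Second, being a clique or a vertex cover is a condition on pairs of vertices. So we can run the obvious elimination algorithm on $G$ as soon as we know elimination orders for a few subgraphs which together contain every pair. These orders need not agree with each other in any way. Section~\ref{sec:recognition} obtains them by a recursion in which the total number of edges does not grow from one level to the next.

Section~\ref{sec:matrix} considers Decremental Simplicial Vertex for general graphs. We get the following result:

\begin{theorem}
\label{thm:decremental}
There is a randomized algorithm for Decremental Simplicial Vertex whose answers are always correct and whose expected total runtime is $\tilde O(n^{2.407})$. This holds even if the deletions depend on previous answers.
\end{theorem}

This is below the limit $n^{2.5}$ of Eq.~(\ref{eq:ntv}). It is only partial progress on this second problem: we do not determine whether $\tilde O(n^{\omega})$ time is possible, which was also asked in \cite{ntv}.

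\subsection{Recognition in the context of fine-grained complexity}
The simplicial vertices of a fixed graph can be found with one matrix product \cite{kloks}. It is commonly hypothesized that even deciding whether there is one requires $n^{\omega - o(1)}$ time \cite{kratsch, ntv}. It may therefore seem odd that we can find $n$ simplicial or cosimplicial vertices in succession in $\tilde O(n^2)$ time.

The explanation is that a recognition algorithm may give up as soon as any induced subgraph fails to be quasi-triangulated. We only search for simplicial vertices in a graph after its pieces have passed the test, and by then it has a great deal of known structure. In particular, when $G$ is rejected, we learn nothing about the simplicial vertices of $G$ itself.

\subsection{Notation}
Throughout, $G = (V,E)$ is a simple graph with $n \geq 2$ vertices and $m$ edges, given by adjacency lists. We write $u \sim v$ if $u$ and $v$ are adjacent. A \emph{non-edge} is a pair of distinct non-adjacent vertices. We write $N(v)$ for the set of neighbors of $v$, and $N[v] = N(v) \cup \{v\}$. For $U \subseteq V$, the induced subgraph is $G[U]$ and its number of edges is $e(U)$. Each vertex has an identifier $\ID(v) \in \{1, \dots, n\}$.

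When vertices are being deleted, we call a vertex \emph{live} if it has not yet been deleted. An edge or non-edge is live if both its ends are. The symbols $\sim$ and $N(v)$ always refer to the graph before any deletions.

We use the word RAM model. The notation $\tilde O$ hides factors polylogarithmic in $n$.

\section{Elimination schemes}
\label{sec:schemes}
We record an elimination order together with the reason for each deletion.

\begin{definition}[Scheme]
A \emph{scheme} for a graph $H$ with vertex set $W$ consists of a linear order $<$ on $W$ and a partition $W = S \cup T$ such that:
\begin{itemize}
\item for each $s \in S$, the set $N^+(s) = \{ w > s : w \sim s \}$ is a clique;
\item for each $t \in T$, the set $M^+(t) = \{ w > t : w \not\sim t \}$ is stable.
\end{itemize}
A pair of vertices $u < w$ is \emph{$S$-led} if $u \in S$, and \emph{$T$-led} if $u \in T$.
\end{definition}

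\begin{observation}
\label{obs:scheme}
A scheme for $H$ restricts to a scheme for any induced subgraph. Exchanging $S$ and $T$ gives a scheme for the complement of $H$. A graph has a scheme if and only if it is quasi-triangulated.
\end{observation}
\begin{proof}
The first two claims follow from the definition. If there is a scheme, then the first vertex of any induced subgraph is simplicial or cosimplicial in that subgraph. Conversely, in a quasi-triangulated graph we can repeatedly delete a simplicial or cosimplicial vertex, placing it into $S$ or $T$ accordingly. The order of deletion gives a scheme.
\end{proof}

For the rest of this section and the next one, we fix a graph $H$ on at most $n$ vertices, along with a scheme for it. We write $\|H\|$ for its number of vertices plus its number of edges.

\begin{observation}
\label{obs:chain}
Let $s_1 < \dots < s_k$ be vertices of $S$ with $s_i \sim s_{i+1}$ for all $i < k$. If $i \leq j$, $w > s_j$ and $w \sim s_i$, then $w \sim s_j$.
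\end{observation}
\begin{proof}
If $i < j$, then $s_{i+1}$ and $w$ are distinct members of the clique $N^+(s_i)$, so $w \sim s_{i+1}$. Now repeat.
\end{proof}

The graph $H[S]$ and the complement of $H[T]$ are chordal, and we will use their elimination forests \cite{rtl, liu}. For $s \in S$, define the \emph{parent} $p(s)$ to be the first vertex of $N^+(s) \cap S$. For $t \in T$, define $p(t)$ to be the first vertex of $M^+(t) \cap T$. If the relevant set is empty, the vertex is a root.

\begin{observation}
\label{obs:forest}
Suppose that $t < w$ are non-adjacent vertices of $T$. Then $w$ is an ancestor of $t$, and $w$ has no neighbor on the forest path from $t$ to $w$.
\end{observation}
\begin{proof}
Since $w \in M^+(t) \cap T$, the parent $p(t)$ exists and $p(t) \leq w$. If $p(t) \neq w$, then $p(t) \not\sim w$ because $M^+(t)$ is stable. We can then repeat the argument with $p(t)$ in place of $t$.
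\end{proof}

We also need to locate the non-edges from $T$ to $S$. For $s \in S$, define the clique
$$
Q(s) = \{ s \} \cup (N^+(s) \cap S).
$$
Consider $t \in T$ with $t < s$. The stable set $M^+(t)$ meets $Q(s)$ in at most one vertex. We define $f(t,s)$ to be this vertex, and we set $f(t,s) = \bot$ if there is none.

\begin{proposition}
\label{prop:table}
Let $t \in T$ and $s \in S$ with $t < s$. If $t \not\sim s$, then $f(t,s) = s$. If $t \sim s$, then
$$
f(t,s) = \begin{cases}
f(t, p(s)) & \text{if $p(s)$ exists and $f(t,p(s))$ is a neighbor of $s$,} \\
\bot & \text{otherwise.}
\end{cases}
$$
\end{proposition}
\begin{proof}
The first claim is clear, so suppose $t \sim s$. If $s$ is a root then $Q(s) = \{s\}$ and $f(t,s) = \bot$. Otherwise $N^+(s) \cap S$ is a clique with first vertex $p(s)$, and hence $Q(s) \setminus \{s\} \subseteq Q(p(s))$. So the only possible non-neighbor of $t$ in $Q(s)$ is $f(t,p(s))$. If this vertex exists, then it is in $S$ and comes after $s$. It therefore belongs to $Q(s)$ exactly when it is adjacent to $s$.
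\end{proof}

Thus we only need to store $f$ on the edges of $H$.

\section{Monitoring cliques and vertex covers}
\label{sec:monitors}
Now suppose that the vertices of $H$ are deleted one at a time, in an order unrelated to the scheme. Consider a property of the live vertices which, once true, stays true. A \emph{monitor} for this property is a process which can be started at any time, can suspend itself to wait for later deletions, and satisfies two conditions:
\begin{enumerate}
\item[(M1)] Whenever it is left waiting for a further deletion, the property is false.
\item[(M2)] When it terminates, the property is true.
\end{enumerate}
In other words, it terminates at the first moment when the property holds. Its cost is the total work over its lifetime.

The basic way to wait is to \emph{block} on a pair $\{u,w\}$. If both vertices are live, the monitor sleeps until one of them is deleted; otherwise it simply continues. This is the ``watched literal'' device of SAT solvers \cite{chaff}. It takes $O(1)$ time: we add an entry to a waiting list at each of $u$ and $w$, and ignore whichever entry is triggered second.

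We use the word \emph{step} for $O(1)$ time together with one adjacency test, one lookup of $f$, or one test of membership in the set being monitored. With sorted arrays a step takes $O(\log n)$ time.

\subsection{Cliques}
We first deal with the $S$-led non-edges. This needs no preprocessing.

\begin{proposition}
\label{prop:sled}
Let $Y \subseteq W$ be given in sorted order. There is a monitor for the property ``$Y$ contains no live $S$-led non-edge'' which uses $O(|Y| + 1)$ steps, and accesses $H$ only through adjacency tests.
\end{proposition}
\begin{proof}
The monitor has two stages.

\smallskip
\noindent \textbf{Stage I.} Keep the live vertices of $Y \cap S$ in a sorted doubly linked list, and count the consecutive pairs of this list which are non-adjacent. Deleting a member of the list requires $O(1)$ steps to update the count. Wait until the count is zero. Let $s_1 < \dots < s_k$ be the list at that moment, and note that Observation~\ref{obs:chain} applies to it.

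\smallskip
\noindent \textbf{Stage II.} Process each $w \in Y$ in turn as follows. As long as $w$ is live, and the first live vertex $s_i$ of the list exists and satisfies $s_i < w$ and $s_i \not\sim w$, block on $\{s_i, w\}$.

\smallskip
In both stages, we wait only when we have a live $S$-led non-edge in $Y$. This shows (M1).

For (M2), consider the moment when we finish processing $w$, and suppose that $w$ is live and some live $s_j$ precedes it. Then the first live vertex $s_i$ is adjacent to $w$. By Observation~\ref{obs:chain}, every live $s_j < w$ is adjacent to $w$. So $w$ is not the later end of a live $S$-led non-edge in $Y$, and this remains true afterward.

Finally, we block on one pair at a time, and each wait is ended by the deletion of a different vertex of $Y$. So the total number of steps is $O(|Y| + 1)$.
\end{proof}

For the remaining non-edges, we preprocess $H$ by computing the parents, the values of $f$ on edges, and a preorder of the forest on $T$. The preorder intervals give ancestor tests in $O(1)$ time. To find $p(t)$ for $t \in T$, we scan $T$ from $t$ onward until we meet a non-neighbor. The values $f(t,s)$ come from Proposition~\ref{prop:table}, in decreasing order of $s$. All of this takes $O(\|H\|)$ steps.

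\begin{theorem}
\label{thm:clique}
Let $Y \subseteq W$ be given in sorted order, with $Y \cap T$ also given in preorder. After the above preprocessing, there is a monitor for the property ``the live vertices of $Y$ form a clique'' which uses $O(|Y| + 1)$ steps.
\end{theorem}
\begin{proof}
We run three phases in sequence. Each one waits only when $Y$ has a live non-edge, which gives (M1). We check (M2) as we go.
\begin{enumerate}
\item[(a)] Run the monitor of Proposition~\ref{prop:sled}. From now on, $Y$ has no live $S$-led non-edge.

\item[(b)] If $Y \cap S$ has no live vertex, skip this phase. Otherwise, fix $y$ to be its first live vertex at the end of phase (a). For each $t \in Y \cap T$ with $t < y$ and $f(t,y) \in Y$, block on $\{t, f(t,y)\}$.

At the start of this phase, all live vertices of $Y$ from $y$ onward lie in the clique $\{y\} \cup N^+(y)$. So a live non-edge between $t \in Y \cap T$ and $s \in Y \cap S$ must have $t < y$ and $s \in Q(y)$. This forces $s = f(t,y)$. Thus, after this phase, any live non-edge in $Y$ has both ends in $T$.

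\item[(c)] Process the vertices $t \in Y \cap T$ in preorder, skipping deleted ones, with an initially empty stack. To process $t$, first pop the stack until it is empty or its top $t'$ is a live ancestor of $t$. If $t'$ exists and $t' \not\sim t$, block on $\{t, t'\}$. Then push $t$.

Each vertex is pushed onto one of its ancestors, or onto the empty stack, so the stack is always a chain in the forest. Moreover, if $w$ is a live processed ancestor of $t$, then every vertex processed since $w$ is a descendant of $w$, and so $w$ has not been popped. Hence $t'$ is the nearest live processed ancestor of $t$, whenever there is one.

We claim by induction that the live processed vertices form a clique. Suppose that, when we reach $t$, a live processed vertex $w$ is non-adjacent to $t$. By Observation~\ref{obs:forest}, one of them is an ancestor of the other; because of the preorder, the ancestor is $w$. If $w \neq t'$, then $t'$ lies on the path from $t$ to $w$. Observation~\ref{obs:forest} then gives $t' \not\sim w$, contrary to the induction hypothesis. So $w = t'$, and blocking on $\{t,t'\}$ preserves the claim.
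\end{enumerate}
At the end $Y$ has no live non-edge. Each phase uses $O(|Y| + 1)$ steps.
\end{proof}

\subsection{Vertex covers}
A vertex $v$ is cosimplicial exactly when $N[v]$ meets every edge. We could monitor this by applying Theorem~\ref{thm:clique} in the complement, and for dense graphs we will do so. For sparse graphs that is too slow, as the cost would depend on the number of non-neighbors of $v$. Instead, we wait until some counting conditions confine the remaining edges to a small set.

We maintain the following counters, shared by all the monitors for $H$. For a live vertex $w$, let $\deg(w)$ be its number of live neighbors, and let $\indeg(w)$ be its number of live neighbors $s \in S$ with $s < w$. Both counters are zero for a deleted vertex. We also define:
\begin{itemize}
\item $P = \{ w : \indeg(w) > 0 \}$;
\item $\rho(w)$, the largest power of two not exceeding $\indeg(w)$, with $\rho(w) = 0$ if $\indeg(w) = 0$;
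\item $c_j = | \{ w : \deg(w) > j \} |$, for $j = 0, \dots, |W| + 1$.
\end{itemize}
None of these can increase. We keep doubly linked lists of $P$, of the live vertices of $T$ in sorted order, and of the edges counted by each $\deg(w)$ and $\indeg(w)$. We also keep the vertices in a balanced search tree ordered by $\deg$.

When a vertex is deleted, we remove its edges one at a time. Each removal changes $O(1)$ counters. So the total cost of maintaining all this is $O(\|H\| \log n)$. A monitor can wait for $|P|$, $c_j$ or $\deg(w)$ to fall to a given value, or can ask to be told of every change to $\rho(w)$. We keep a waiting list for each such event, and resume the affected monitors after all the counters have been updated.

\begin{theorem}
\label{thm:cover}
Let $X \subseteq W$. Given the shared counters, there is a monitor for the property ``every live edge of $H$ meets $X$'' which uses $O((|X| + 1) \log n)$ time.
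\end{theorem}
\begin{proof}
Let $d = |X| + 1$, and call a live edge \emph{uncovered} if it has no end in $X$. We first claim that, when there are no uncovered edges, we have
\begin{equation}
\label{eq:necessary}
\sum_{w \notin X} \indeg(w) \leq d, \qquad |P| \leq 2d, \qquad \deg(w) \leq d \ \text{ for all } w \notin X, \qquad c_d \leq d.
\end{equation}
Indeed, each edge counted by the sum has its earlier end $s$ in $S \cap X$. No vertex $s$ occurs twice, since two live vertices of $N^+(s) \setminus X$ would form an uncovered edge. This gives the first bound, and the second follows from it. For the third, all live neighbors of a live vertex $w \notin X$ lie in $X$. The fourth follows from the third.

The monitor below waits only when it has an uncovered edge or when one of the bounds in Eq.~(\ref{eq:necessary}) fails. So (M1) holds. For (M2), it deals with the two kinds of uncovered edges in turn.

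\smallskip
\noindent \textbf{Part I: $S$-led edges.}
\begin{enumerate}
\item[(a)] Wait until $|P| \leq 2d$, and fix $Z$ to be the set $P \setminus X$ at that moment.
\item[(b)] Keep track of $\sum_{w \in Z} \rho(w)$, and wait until this sum is at most $d$.
\item[(c)] List the edges counted by $\sum_{w \in Z} \indeg(w)$, and block on each uncovered one.
\end{enumerate}
Since $\rho(w) \leq \indeg(w)$, the wait in (b) is justified by Eq.~(\ref{eq:necessary}). Each $\rho(w)$ changes $O(\log n)$ times, so (b) takes $O(d \log n)$ time. Since $\indeg(w) \leq 2 \rho(w)$, at most $2d$ edges are listed in (c). Any $S$-led edge which is uncovered at that moment has its later end in $Z$, and is therefore listed. So no uncovered $S$-led edge remains after Part I.

\smallskip
\noindent \textbf{Part II: $T$-led edges.}
\begin{enumerate}
\item[(d)] Wait until $c_d \leq d$. List the vertices $w$ with $\deg(w) > d$. For each of them outside $X$, wait until $\deg(w) \leq d$.
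\item[(e)] Take the first $2d$ live vertices of $T$ (or all of them, if there are fewer), and let $Z'$ consist of those outside $X$.
\item[(f)] As in Stage I of Proposition~\ref{prop:sled}, wait until no two consecutive live vertices of $Z'$ are adjacent. Let $t_1 < \dots < t_k$ be the live vertices of $Z'$ at that moment. If $k = 0$, terminate.
\item[(g)] Let $Y$ consist of $t_1, \dots, t_k$ and the live neighbors of $t_1$ outside $X$. Run the monitor of Proposition~\ref{prop:sled} on $Y$ in the complement of $H$. This terminates when $Y$ contains no live $T$-led edge of $H$.
\end{enumerate}
The sets $Z'$ and $Y$ avoid $X$, so the waits in (f) and (g) are caused by uncovered edges.

After (d), every vertex outside $X$ has $\deg(w) \leq d$. Consider an uncovered edge $\{t,w\}$ at that moment, with $t \in T$ and $t < w$. Any $t' \in T$ with $t' < t$ is adjacent to $t$ or to $w$, because $M^+(t')$ is stable. So at most $\deg(t) + \deg(w) - 2 < 2d$ live vertices of $T$ precede $t$, and hence $t \in Z'$.

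If this edge is still live at the end of (f), then $t = t_j$ for some $j$. Observation~\ref{obs:chain}, applied in the complement, says that $w \not\sim t_1$ would imply $w \not\sim t_j$. So $w \sim t_1$, and both ends of the edge lie in $Y$. Thus no uncovered $T$-led edge remains after (g).

Finally, $|Y| \leq 2d + \deg(t_1) \leq 3d$. So Part II takes $O(d \log n)$ time, including the time to sort $Y$.
\end{proof}

\section{Combinatorial recognition algorithm}
\label{sec:recognition}
Let us call a non-empty set $U \subseteq V$ an \emph{obstruction} if $G[U]$ has no simplicial vertex and no cosimplicial vertex. If any procedure in this section finds an obstruction, the entire computation stops and returns it.

\subsection{Algorithm description}
We say that subsets $W_1, \dots, W_r$ of a set $U \subseteq V$ form a \emph{pair cover} of $U$ if every two vertices of $U$ lie together in some $W_i$. Algorithm~\ref{alg:eliminate} takes a pair cover with a scheme for each $G[W_i]$, and runs the elimination process on $G[U]$.

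\begin{algorithm}[H]
\caption{\label{alg:eliminate} $\textsc{Eliminate}(U; W_1, \dots, W_r)$}
\begin{algorithmic}[1]
\State Preprocess each graph $G[W_i]$ as in Section~\ref{sec:monitors}
\ForAll{$v \in U$ and $i = 1, \dots, r$}
\State Start a clique monitor for $N(v) \cap W_i$ in $G[W_i]$ \Comment{Theorem~\ref{thm:clique}}
\State Start a cover monitor for $N[v] \cap W_i$ in $G[W_i]$ \Comment{Theorem~\ref{thm:cover}}
\EndFor
\While{$U$ has a live vertex}
\If{all $r$ clique monitors of some live vertex $v$ have terminated}
\State Append $v$ to the output order, as a member of $S$
\ElsIf{all $r$ cover monitors of some live vertex $v$ have terminated}
\State Append $v$ to the output order, as a member of $T$
\Else
\State Stop, and report the live vertices as an obstruction
\EndIf
\State Delete $v$ from each $G[W_i]$ containing it, and resume the affected monitors
\EndWhile
\end{algorithmic}
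\end{algorithm}

\begin{proposition}
\label{prop:eliminate}
Algorithm~\ref{alg:eliminate} produces a scheme for $G[U]$ or an obstruction. For $r = O(1)$, it runs in $O((|U| + e(U)) \log n)$ time. It can also be implemented in $O(|U|^2)$ time.
\end{proposition}
\begin{proof}
Let $R \subseteq U$ be the set of live vertices. A vertex $v \in R$ fails to be simplicial in $G[R]$ exactly when $N(v)$ contains a live non-edge. Any such non-edge lies inside some $W_i$. So $v$ is simplicial if and only if all its clique monitors have terminated. Likewise, $v$ fails to be cosimplicial exactly when some live edge misses $N[v]$, and any such edge lies inside some $W_i$. So $v$ is cosimplicial if and only if all its cover monitors have terminated. This shows correctness.

By Theorems~\ref{thm:clique} and \ref{thm:cover}, the monitors of $v$ take $O((|N(v) \cap U| + 1) \log n)$ time, including the sorting of their inputs. The preprocessing and the shared counters take $O((|U| + e(U)) \log n)$ time. For lines (7) and (9), we count the terminated monitors of each vertex and keep two stacks of eligible vertices. Summing over $v$ gives the first bound.

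For the second bound, we store the adjacency relation and the tables $f$ as matrices, so that each step takes $O(1)$ time. We replace the monitor in line (4) by a clique monitor for $W_i \setminus N[v]$ in the complement of $G[W_i]$, which has a scheme by Observation~\ref{obs:scheme}. The preprocessing takes $O(|U|^2)$ time. Each input set can be listed in the required orders by scanning $W_i$. So each of the $O(|U|)$ monitors takes $O(|U|)$ time.
\end{proof}

It remains to supply the pair cover. The natural attempt is to split $V$ into four parts and recursively solve all six unions of two parts. This would produce too many subproblems. We save two of the six calls by solving a more specific problem: given disjoint sets $A, B$ and schemes for $G[A]$ and $G[B]$, find a scheme for $G[A \cup B]$. The given schemes take care of all pairs inside $A$ or inside $B$, and their restrictions are exactly the inputs that the other four calls need.

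To control the edge counts, we use the following standard fact. A proof is included in Appendix~\ref{app:bisect}.

\begin{lemma}
\label{lem:bisect}
Given $G[U]$, we can find in linear time a partition $U = U_1 \cup U_2$ with $|U_1|, |U_2| \leq \lceil |U|/2 \rceil$ and $e(U_1) + e(U_2) \leq e(U)/2$.
\end{lemma}

We refer to this as \emph{bisecting} $U$. Note also that isolated vertices can always be added to the front of a scheme, as members of $S$. In the next two algorithms, the vertices set aside in line (1) are restored in this way on return.

\begin{algorithm}[H]
\caption{\label{alg:join} $\textsc{Join}(A,B)$, given schemes for $G[A]$ and $G[B]$}
\begin{algorithmic}[1]
\State Set aside the isolated vertices of $G[A \cup B]$, removing them from $A$ and $B$
\State \textbf{if} $|A| \leq 1$ and $|B| \leq 1$ \textbf{then} return any order of $A \cup B$, with all vertices in $S$
\State Bisect $A$ into $A_1, A_2$ and bisect $B$ into $B_1, B_2$
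\ForAll{$i, j \in \{1,2\}$}
\State Get a scheme for $G[A_i \cup B_j]$ from $\textsc{Join}(A_i, B_j)$, using the restricted schemes
\EndFor
\State Return $\textsc{Eliminate}(A \cup B; \ A, \ B, \ A_1 \cup B_1, \ A_1 \cup B_2, \ A_2 \cup B_1, \ A_2 \cup B_2)$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{\label{alg:recognize} $\textsc{Recognize}(U)$}
\begin{algorithmic}[1]
\State Set aside the isolated vertices of $G[U]$, removing them from $U$
\State \textbf{if} $U = \emptyset$ \textbf{then} return the empty scheme
\State Bisect $U$ into $A, B$
\State Get schemes for $G[A]$ and $G[B]$ from $\textsc{Recognize}(A)$ and $\textsc{Recognize}(B)$
\State Return $\textsc{Join}(A,B)$
\end{algorithmic}
\end{algorithm}

Each call is given its own copy of the relevant induced subgraph. The caller can build these copies, and the restricted schemes, in time linear in the size of its own graph.

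\subsection{Putting it together}

\begin{proposition}
\label{prop:join}
Algorithm~\ref{alg:join} produces a scheme for $G[A \cup B]$ or an obstruction. With $s = \max(|A|, |B|, 2)$, it can be implemented in $O(s + e(A \cup B) \log^2 n)$ time, or in $O(s^2 \log s)$ time.
\end{proposition}
\begin{proof}
Each recursive call replaces $\max(|A|,|B|)$ by at most half of this value, rounded up. So the recursion has depth $O(\log s)$. The six sets in line (7) form a pair cover of $A \cup B$, and correctness follows by induction from Proposition~\ref{prop:eliminate}.

For the first runtime bound, we charge line (1) of each recursive call to its caller. After line (1), the graph has at most $2 e(A \cup B)$ vertices. So the work charged to a call, apart from the $O(s)$ time for line (1) at the top, is $O(e(A \cup B) \log n)$.

Now let $e(A,B)$ be the number of edges between $A$ and $B$. Each of these edges goes to one recursive call. An edge inside some $A_i$ or $B_j$ goes to two calls, and any other edge goes to none. By Lemma~\ref{lem:bisect},
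$$
\sum_{i,j} e(A_i \cup B_j) = e(A,B) + 2 \sum_i e(A_i) + 2 \sum_j e(B_j) \leq e(A,B) + e(A) + e(B) = e(A \cup B).
$$
Thus each level of the recursion has at most $e(A \cup B)$ edges in total. Summing over the levels gives the first bound.

With the second implementation of Algorithm~\ref{alg:eliminate}, the runtime satisfies $J(s) \leq 4 J(\lceil s/2 \rceil) + O(s^2)$. Hence $J(s) = O(s^2 \log s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run $\textsc{Recognize}(V)$. A call which reaches line (3) has $|U| \geq 2$, so both $A$ and $B$ are smaller than $U$. By induction and Proposition~\ref{prop:join}, we obtain either a scheme for $G$ or an obstruction. In the first case $G$ is quasi-triangulated by Observation~\ref{obs:scheme}. In the second case it is not, by definition.

By Lemma~\ref{lem:bisect}, the calls to Algorithm~\ref{alg:recognize} at depth $j$ have at most $m/2^j$ edges in total. Charging line (1) to the caller as before, the runtime is
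$$
O(n) + \sum_{j \geq 0} O \bigl( (m/2^j) \log^2 n \bigr) = O(n + m \log^2 n).
$$
With the second implementation, the runtime satisfies $F(n) \leq 2 F(\lceil n/2 \rceil) + O(n^2 \log n)$, and so $F(n) = O(n^2 \log n)$. We choose between the two implementations after counting the edges.
\end{proof}

\section{Simplicial vertices of general graphs using matrix multiplication}
\label{sec:matrix}
We now let $G$ be an arbitrary graph, and prove Theorem~\ref{thm:decremental}. We again want a clique monitor for each set $N(v)$, but there is no scheme to help us. The plan is to make each monitor consult an algebraic data structure only polylogarithmically many times over its entire life. We use the following result of van den Brand, Nanongkai \& Saranurak, which improves on Sankowski \cite{sankowski}.

\begin{theorem}[\cite{bns}]
\label{thm:bns}
Let $M$ be an invertible $N \times N$ matrix over a field. After preprocessing with $O(N^{2.373})$ field operations, a deterministic data structure can change one entry of $M$ (provided $M$ stays invertible), or return one entry of $M^{-1}$, with $O(N^{1.407})$ field operations.
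\end{theorem}

For a live vertex $a \in N(v)$, let $\gamma_v(a)$ be the number of live non-edges $\{a,b\}$ with $b \in N(v)$. For all other vertices $a$, let $\gamma_v(a) = 0$. Define
$$
U_v = \{ a \in V : \gamma_v(a) > 0 \}.
$$
The set $U_v$ can only shrink, and a live vertex $v$ is simplicial if and only if $U_v = \emptyset$.

We find elements of $U_v$ by summing identifiers over random vertex sets. This method goes back to work on witnesses for Boolean matrix products \cite{seidel}. Burkhardt, Faber \& Harris \cite{bfh} maintained such sums under deletions to list the triangles on an edge, using the fact that the order of deletions does not depend on the random sets. We use the same argument, but evaluate the sums only on demand.

\begin{proposition}
\label{prop:sums}
Fix a function $g : V \rightarrow \{0, \dots, n^2\}$. After $\tilde O(n^{2.373})$ preprocessing time, we can process a vertex deletion, or compute $\sum_a g(a) \gamma_v(a)$ for a given $v$, in $\tilde O(n^{1.407})$ time.
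\end{proposition}
\begin{proof}
Let $A$ and $\bar A$ be the adjacency matrices of $G$ and its complement. Let $D$ be the diagonal $0/1$ matrix indicating the live vertices, and let $D_g$ be $D$ with each entry $(a,a)$ multiplied by $g(a)$. Then
$$
\sum_a g(a) \gamma_v(a) = (A \, D_g \, \bar A \, D \, A)_{v,v}.
$$
Form the $6n \times 6n$ block matrix $M$ with identity blocks on the diagonal, the blocks $-A$, $-D_g$, $-\bar A$, $-D$, $-A$ immediately above the diagonal, and zeros elsewhere. It is always invertible, and the top right block of $M^{-1}$ is $A D_g \bar A D A$. A deletion changes at most two entries of $M$. The desired sum is at most $n^4$, so we can apply Theorem~\ref{thm:bns} modulo a prime between $n^4$ and $2n^4$.
\end{proof}

\subsection{Algorithm description}
Let $L = \lceil 32 \ln n \rceil$. For each $j = 1, \dots, \lceil \log_2 n \rceil + 1$, draw $L$ independent subsets of $V$, where each subset includes each vertex independently with probability $2^{-j}$. Let $\mathcal X$ be the resulting family of $O(\log^2 n)$ sets. For each $X \in \mathcal X \cup \{V\}$ and $i \in \{0,1,2\}$, we keep a copy of the data structure of Proposition~\ref{prop:sums} for the sums
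$$
\mu_i(v,X) = \sum_{a \in X} \ID(a)^i \, \gamma_v(a).
$$

Say that $X$ \emph{isolates} $a$ for $v$ if $U_v \cap X = \{a\}$. We can detect this by the test of Ganguly \cite{ganguly}. Namely, by the equality case of the Cauchy--Schwarz inequality, $|U_v \cap X| = 1$ if and only if $\mu_0 > 0$ and $\mu_0 \mu_2 = \mu_1^2$. In that case $\ID(a) = \mu_1/\mu_0$.

The monitor for $v$ is shown in Algorithm~\ref{alg:general}.

\begin{algorithm}[H]
\caption{\label{alg:general}}
\begin{algorithmic}[1]
\While{$\mu_0(v, V) > 0$}
\State Test all the sets $X \in \mathcal X$, and if one of them isolates a vertex for $v$, call that vertex $a$
\State If there is no such set, find some $a \in U_v$ by examining all pairs of vertices
\ForAll{$b \in N(v) \setminus N[a]$}
\State Block on $\{a,b\}$
\EndFor
\EndWhile
\end{algorithmic}
\end{algorithm}

This waits only on live non-edges in $N(v)$, and terminates only when $U_v = \emptyset$. So it is a correct monitor for every choice of $\mathcal X$. We keep the live vertices whose monitors have terminated in a search tree, and answer each query with the one of smallest identifier.

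\subsection{Runtime analysis}

\begin{proposition}
\label{prop:few}
For each $v$, line (2) of Algorithm~\ref{alg:general} succeeds at most $|\mathcal X|$ times.
\end{proposition}
\begin{proof}
Suppose that it succeeds with $U_v \cap X = \{a\}$. After lines (4) --- (6), no live non-edge in $N(v)$ contains $a$, and so $a \notin U_v$. Since $U_v$ only shrinks, $U_v \cap X$ is empty from then on. So $X$ is never used again for $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decremental}]
Each answer is determined by the current graph. So the sequence of deletions, and with it the history of every set $U_v$, is independent of $\mathcal X$.

Consider a fixed non-empty set $U \subseteq V$, and choose $j$ with $2|U| \leq 2^j < 4|U|$. A random set of density $q = 2^{-j}$ meets $U$ in exactly one vertex with probability
$$
|U| \, q \, (1-q)^{|U|-1} \geq |U| \, q \, (1 - |U| q) \geq 1/8.
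$$
So the probability that no set of $\mathcal X$ does this is at most $(7/8)^L \leq n^{-4}$.

Every iteration of Algorithm~\ref{alg:general} waits for at least one deletion, so a monitor begins at most one iteration between consecutive deletions. There are at most $n(n+1)$ choices for a vertex $v$ and a number of completed deletions. Thus the expected number of iterations, over all monitors, which need line (3) is $O(n^{-2})$. Each of these takes $O(n^2)$ time, so their contribution is negligible.

By Proposition~\ref{prop:few}, there are $O(n \log^2 n)$ other iterations. Each one evaluates $O(\log^2 n)$ sums and spends $O(n)$ time on lines (4) --- (6). In addition, each of the $O(\log^2 n)$ data structures is built once and processes at most $n$ deletions. By Proposition~\ref{prop:sums}, the total time is $\tilde O(n^{2.407})$.
\end{proof}

If $\omega = 2$, the cost per operation in Theorem~\ref{thm:bns} becomes $N^{1.25 + o(1)}$ \cite{bns}. Our total runtime is then $n^{2.25 + o(1)}$, compared with $n^{2.5 + o(1)}$ for Eq.~(\ref{eq:ntv}) on dense graphs.

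\appendix

\section{Construction of the bisection}
\label{app:bisect}
\begin{proof}[Proof of Lemma~\ref{lem:bisect}]
If $|U|$ is odd, add a dummy isolated vertex. Group the vertices into pairs, and handle the pairs one after another, always placing the two vertices of a pair on opposite sides. This gives the bound on the sizes.

There are two ways to place a pair. Each edge from the pair to a previously placed vertex crosses the partition in exactly one of them. We choose a way for which at least half of these edges cross; this takes time linear in the degrees of the two vertices. An edge within a pair always crosses. So at least half of all the edges cross, and $e(U_1) + e(U_2) \leq e(U)/2$.
\end{proof}

\end{document}
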